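\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks \numberwithin{equation}{section}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}

\title[Almost global regularity for periodic dispersive QG equations]
{Almost global regularity for periodic quasi-geostrophic equations with large dispersive forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study 2D quasi-geostrophic equations with a dispersive forcing of large amplitude $A$ on a torus, where linear waves do not decay. The stream function is $(\kappa^2-\Delta)^{-\gamma/2}\theta$. On the standard torus, for $\gamma=1$ and almost every $\kappa$, and also for $\kappa=0$ and almost every $\gamma$, we prove that every smooth datum gives a solution which stays regular up to time $A^N$, for every $N$. No dissipation is needed, and a dissipation of any positive order and of strength $A^{-N}$ makes the solution global. For the classical law $(\kappa,\gamma)=(0,1)$ we obtain the same conclusions with $N<1$ on almost every rectangular torus, and we deduce global well-posedness of the supercritical equation for large critical data. The proof combines a Hamiltonian normal form of arbitrary order with a polynomial bound for the high frequencies.
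\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the periodic quasi-geostrophic (QG) equations with dispersive forcing
\begin{equation}\label{eq1}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta+\nu|D|^\alpha\theta+Au_2=0,\\
u=(\partial_2,-\partial_1)\,m(D)\theta,\qquad m(\xi)\triangleq(\kappa^2+|\xi|^2)^{-\gamma/2},\\
\theta|_{t=0}=\theta_0.
\end{cases}
\end{equation}
Here $x$ ranges over a flat torus with frequency lattice $\Gamma\subset\mathbb R^2$, the standard torus being $\Gamma=\mathbb Z^2$. The unknown $\theta$ is real and has zero mean, and $\alpha\in]0,1[$, $\nu\ge0$, $A>0$, $\kappa\ge0$, $\gamma\in]0,2]$. The term $Au_2$ is produced by a background gradient: if $\nu=0$, the total scalar $Ax_2+\theta$ is carried by the flow. The choice $(\kappa,\gamma)=(0,1)$ is the classical surface QG law \cite{HPGS}. For $\kappa=0$ and general $\gamma$ we get the models of dispersive turbulence considered in \cite{SS}. A positive $\kappa$ introduces a screening length, or deformation radius, and for $\gamma=2$ it gives the Charney--Hasegawa--Mima equation.

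For the classical law with $A=0$, global regularity holds at the critical order $\alpha=1$ \cite{KNV,CV}. For $\alpha<1$ the equation is well-posed in $H^{2-\alpha}$, locally in general and globally for small data (cf. \cite{Ju,CMZ}). To our knowledge the large data problem is still open.

A large value of $A$ plays the role of fast rotation in the 3D Navier--Stokes--Coriolis system. For that system global regularity is known by two different mechanisms. In the whole space it comes from the decay of the waves (cf. \cite{CDGG}). In periodic domains it comes from averaging and a study of the resonances \cite{BMN96,BMN99,Gal}.

For the dispersive QG equation, Kiselev and Nazarov \cite{KN} treated the critical periodic problem. Cannone, Miao and Xue \cite{CMX} proved that the supercritical equation on $\mathbb R^2$ is globally well-posed for any datum in $H^{2-\alpha}$ once $A$ is large; see \cite{WC,Fuj} for refinements. When $\nu=0$, the lifespan on $\mathbb R^2$ is at least of order $A^{1/3}$ \cite{EW,JK}, and Jurja and Widmayer \cite{JW} reached the order $A$ for localized data. All these whole-space results use dispersive decay. On the torus there are recent results for $\gamma=2$ about special solutions: quasi-periodic waves are constructed in \cite{GZ} with the deformation radius as a parameter, and the long time stability of forced quasi-periodic waves is proved in \cite{FFM}.

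Our aim is to show that oscillation alone, with neither decay nor dissipation, keeps \emph{all} smooth solutions regular for longer than any power of $A$. We first record the local theory, which is classical (see Section \ref{secPre}).

\begin{proposition}\label{propLoc}
Let $s\ge5$ and $\theta_0\in H^s$. Then \eqref{eq1} has a unique maximal solution
$\theta\in L^\infty_{\rm loc}([0,T^*[;H^s)\cap\mathcal C([0,T^*[;H^{s-1})$. If $T^*<\infty$, then $\|\theta(t)\|_{H^3}$ is unbounded on $[0,T^*[$.
\end{proposition}

We say that a real number $\zeta$ is of \emph{finite type} if for every $d$ there is $\tau$ such that
\begin{equation}\label{eqType}
|P(\zeta)|\ge M^{-\tau}
\end{equation}
for all $M\ge2$ and all nonzero $P\in\mathbb Z[X]$ of degree at most $d$ with coefficients bounded by $M$. These are the $S$- and $T$-numbers of Mahler. Almost every real number is of finite type, and so are $e$ and $\pi$ (cf. \cite{Mah,Bug}). We write $E_\rho(t)\triangleq\sum_{|k|=\rho}|\theta_k(t)|^2$ for the energy of the Fourier modes on the circle of radius $\rho$. The main result is the following.

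\begin{theorem}\label{thmMain}
Let $\Gamma=\mathbb Z^2$, and assume that either
\begin{enumerate}
\item[(i)] $\gamma\in\{1,2\}$ and $\kappa>0$ is of finite type, or
\item[(ii)] $\kappa\ge0$ is arbitrary and $\gamma\in]0,2]$ lies outside a null set depending on $\kappa$.
\end{enumerate}
Then for every $N>0$ and $n\in\mathbb N$ there is $s$ with the following property. For every $\theta_0\in H^s$ there is $A_0$, which depends on the datum only through a bound for $\|\theta_0\|_{H^s}$ and does not depend on $\nu$, such that for $A\ge A_0$:
\begin{enumerate}
\item for every $\nu\ge0$ we have $T^*>A^N$ and
\begin{equation}\label{eqBound}
\|\theta(t)\|_{H^n}\le2\|\theta_0\|_{H^s},\qquad t\in[0,A^N];
\end{equation}
\item if $\nu\ge A^{-N}$, then $T^*=\infty$ and the bound in \eqref{eqBound} holds for all $t\ge0$;
\item if $\nu=0$, the energy spectrum is frozen, in the sense that
\begin{equation*}
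\lim_{A\to\infty}\ \sup_{t\in[0,A^N]}\ \sum_\rho|E_\rho(t)-E_\rho(0)|=0.
\end{equation*}
\end{enumerate}
\end{theorem}

For instance, the theorem applies with $m(D)=(1-\Delta)^{-1/2}$ on $\mathbb R^2/\mathbb Z^2$, which corresponds to $\kappa=1/(2\pi)$ after a dilation. For $A=1$ and $\nu=0$, the proof gives almost global existence in the usual sense: smooth data of size $\eps$ live for a time $\eps^{-N}$, for every $N$.

The classical law has more resonances. For it we prove the following result, whose second part is the periodic counterpart of the global well-posedness theorem of \cite{CMX}.

\begin{theorem}\label{thmSQG}
Let $(\kappa,\gamma)=(0,1)$ and let $\lambda>0$ be of finite type. Let $\Gamma$ be either the rectangular lattice $\mathbb Z\times\lambda\mathbb Z$ or the square lattice spanned by $(1,-\lambda)$ and $(\lambda,1)$. Then the conclusions of Theorem \ref{thmMain} hold for every $N\in]0,1[$.

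Moreover, for every $\alpha\in]0,1[$, $\nu>0$ and $\theta_0\in H^{2-\alpha}$ there is $A_0$ such that, for $A\ge A_0$, the equation \eqref{eq1} has a unique global solution in
$\mathcal C(\mathbb R^+;H^{2-\alpha})\cap L^2(\mathbb R^+;H^{2-\alpha/2})$.
\end{theorem}

Almost global existence on compact domains is known for many semilinear Hamiltonian equations \cite{BG,BFM,BBGI} and for quasilinear equations in one dimension \cite{Del,BD}. For some quasilinear equations in higher dimension a fixed gain over the local time is proved in \cite{FGI}. The equation \eqref{eq1} is quasilinear and two-dimensional, and its dispersion is of lower order than its transport term. In addition, the zonal modes (those independent of $x_1$) do not oscillate, and they shear the other modes. We therefore do not try to show that a Sobolev norm is almost conserved. Instead we use a weight which behaves like $|k|^{2s}$ up to a frequency $K$, a small power of $A$, and is \emph{constant} beyond $K$. A normal form shows that this weighted energy is almost conserved, so the frequencies above $K$ carry an extremely small amount of $L^2$ norm. A separate argument, based on the transport of $Ax_2+\theta$, shows that higher norms grow at most polynomially. Interpolation between the two facts closes the estimates.

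The small divisors are estimated in Section \ref{secDiv} and the modified energies are built in Section \ref{secEn}. Sections \ref{secMain} and \ref{secSQG} contain the proofs of Theorems \ref{thmMain} and \ref{thmSQG}, and a commutator estimate is left to the Appendix.

\begin{remark}
Several ingredients come from earlier work. The use of the level lines of the total scalar as canonical coordinates is due to Zakharov and Piterbarg \cite{ZP}. Our multilinear forms are in the spirit of Delort \cite{Del}, and are close to those used by Castro, C\'ordoba and Zheng \cite{CCZ} for a 1D reduction of the QG equation. Normalizing only the low modes, and treating the high ones as a block, is an idea found in \cite{BFG,BBGI}. Differentiating along transported vector fields is a classical device (cf. \cite{Che}).
\end{remark}

\begin{remark}\label{remLim}
We do not obtain all $N$ for the classical law. Its frequency is constant along rays, so the condition $(H_4)$ of Section \ref{secDiv} fails on every torus: the pair $(k,-2k)$ is resonant. Even $(H_3)$ requires a restriction on $\Gamma$, since for $\lambda^2=27/5$ the triad $(1,-\lambda)$, $(2,2\lambda)$, $(-3,-\lambda)$ is resonant. The classical law with $\Gamma=\mathbb Z^2$ is not covered, and our results say nothing about $A=0$.
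\end{remark}

\section{Preliminaries}\label{secPre}

We fix some notation and prove the basic energy inequality.

\noindent$\diamond$ The letters $C,c$ denote positive constants, and $X\lesssim Y$ means $X\le CY$. They may depend on $\Gamma,\kappa,\gamma,\alpha$ and on the integers $r,n$ fixed below, but not on $A$, $\nu$ or the solution. A dependence on $s$ is indicated by writing $C_s$.

\noindent$\diamond$ We write $f=\sum_{k\in\Gamma}f_ke^{ik\cdot x}$. The torus carries its normalized measure, so that $\langle f,g\rangle=\sum f_kg_{-k}$. We set $\langle k\rangle\triangleq(1+|k|^2)^{1/2}$ and $a\times b\triangleq a_1b_2-a_2b_1$. We redefine $m(0)\triangleq0$, which does not affect $u$.

\noindent$\diamond$ For a positive radial weight $g$ we set $\|f\|_g^2\triangleq\sum g(k)|f_k|^2$. The norm of $H^s$ corresponds to $g=\langle k\rangle^{2s}$.

\noindent$\diamond$ For a tuple $\kk=(k^1,\dots,k^j)\in\Gamma^j$ we set $|\kk|\triangleq\sum|k^i|$. Upper indices label the entries and lower indices the two components.

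In Fourier variables the nonlinear term is
\begin{equation}\label{eqNL}
(-u\cdot\nabla\theta)_k=-\frac12\sum_{a+b=k}(a\times b)\big(m(a)-m(b)\big)\theta_a\theta_b .
\end{equation}

\begin{lemma}\label{lemEn}
Let $g$ be a positive nondecreasing $C^1$ function of $\rho=|k|$ with $\rho g'\le C_0g$. Then
\begin{equation}\label{eqEn1}
|\langle u\cdot\nabla\theta,g(D)\theta\rangle|\lesssim_{C_0}\|\theta\|_{H^3}\|\theta\|_g^2 .
\end{equation}
If $\gamma=1$, we also have
\begin{equation}\label{eqEn2}
|\langle u\cdot\nabla\theta,g(D)\theta\rangle|\lesssim_{C_0}\|\theta\|_{H^{2-\alpha/2}}\|\theta\|_g\big\||D|^{\alpha/2}\theta\big\|_g .
\end{equation}
\end{lemma}

\begin{proof}
After symmetrizing \eqref{eqNL}, the left-hand side is a sum over $a+b+c=0$ with kernel
$$\tfrac16(a\times b)\big[(g(c)-g(b))(m(a)-m(b))-(g(a)-g(b))(m(c)-m(b))\big].$$
This kernel is symmetric, so we may assume $0<|a|\le|b|\le|c|\le2|b|$. By the mean value theorem it is then $O(|a|^{2-\gamma}g(b))$. The bound $\sum|a|^{2-\gamma}|\theta_a|\lesssim\|\theta\|_{H^3}$ gives \eqref{eqEn1}. For \eqref{eqEn2}, we split the sum into the regions $|b|\sim2^j$, use
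$\sum_{|a|\lesssim2^j}|a||\theta_a|\lesssim2^{j\alpha/2}\|\theta\|_{H^{2-\alpha/2}}$, and sum in $j$ by the Cauchy--Schwarz inequality.
\end{proof}

The term $Au_2=-A\partial_1m(D)\theta$ is a skew-adjoint Fourier multiplier and drops out of these energy estimates. Proposition \ref{propLoc} follows in the usual way from \eqref{eqEn1} and Galerkin approximation. Uniqueness comes from an $L^2$ estimate of the difference, in which \eqref{eqSkew} is used when $\gamma<1$ (cf. \cite{CCCGW}).

\section{Small divisor estimates for the linear equation}\label{secDiv}

The linear equation $\partial_t\theta=\partial_1m(D)\theta$ has the frequencies $\omega(k)\triangleq k_1m(k)$. For $\kk\in\Gamma^j$ and a radial function $w$ we put
$$\Omega_w(\kk)\triangleq\sum_{i=1}^jk^i_1\,w(k^i),\qquad \Omega\triangleq\Omega_m .$$
We call $\kk$ \emph{balanced} if $\sum_{|k^i|=\rho}k^i_1=0$ for every $\rho$. In that case $\Omega_w(\kk)=0$ for every radial $w$. For $r\ge3$ we consider the following condition.

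\medskip
\noindent$(H_r)$\quad There is $\tau$ such that $|\Omega(\kk)|\ge(2+|\kk|)^{-\tau}$ for every unbalanced $\kk\in\Gamma^j$ for which either $j\le r-2$, or $j\le r$ and $\sum k^i=0$.
\medskip

\begin{proposition}\label{propDiv}
Under the assumptions of Theorem \ref{thmMain}, $(H_r)$ holds for every $r$. Under those of Theorem \ref{thmSQG}, $(H_3)$ holds.
\end{proposition}

We start with an inequality of Liouville type.

\begin{lemma}\label{lemLiou}
Let $\zeta$ be of finite type and let $j,d\in\mathbb N$. There is $\tau$ with the following property. If $P_i,L_i\in\mathbb Z[X]$, $1\le i\le j$, have degree at most $d$ and coefficients bounded by $M\ge2$, and if $L_i(\zeta)>0$, then $\Sigma\triangleq\sum P_i(\zeta)L_i(\zeta)^{-1/2}$ either vanishes or satisfies $|\Sigma|\ge M^{-\tau}$.
\end{lemma}

\begin{proof}
The number $y=\Sigma\prod L_i(\zeta)$ is a root, at $X=\zeta$, of
$$\prod_{\pm}\Big(Y-\sum_i\pm P_i\sqrt{L_i}\prod_{l\ne i}L_l\Big)=\sum_lc_l(X)Y^l,$$
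where the product runs over the $2^j$ choices of signs. This polynomial is monic in $Y$, and the $c_l$ are integer polynomials of bounded degree with coefficients at most $M^C$. By \eqref{eqType}, each $|c_l(\zeta)|$ is zero or lies between $M^{-C}$ and $M^C$. If $0<|y|\le1$ and $l_0$ is the least index with $c_{l_0}(\zeta)\neq0$, dividing the equation by $y^{l_0}$ gives $M^{-C}\le2^jM^C|y|$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propDiv}]
We use the standard fact that, in characteristic zero, square roots of elements in distinct square classes of a field are linearly independent over that field. For transcendental $\zeta$ we identify $\mathbb Q(\zeta)$ with $\mathbb Q(X)$.

Let first $\Gamma=\mathbb Z^2$. For an unbalanced tuple of length at most $r$ we can write
\begin{equation}\label{eqOm}
\Omega(\kk)=\sum_{i=1}^jc_i(\kappa^2+n_i)^{-\gamma/2},\qquad1\le j\le r,
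\end{equation}
with nonzero integers $c_i$ and distinct positive integers $n_i$, all bounded by $M=(2+|\kk|)^2$.

\emph{Case (i).} The polynomials $X^2+n_i$ are irreducible and distinct. Hence \eqref{eqOm} does not vanish, by the fact just recalled if $\gamma=1$ and by partial fractions if $\gamma=2$. Lemma \ref{lemLiou} applies with $L_i=(X^2+n_i)^\gamma$.

\emph{Case (ii).} We regard \eqref{eqOm} as a function $f(\gamma)=\sum c_ie^{-\gamma t_i}$ on $[0,2]$, where $t_i=\frac12\log(\kappa^2+n_i)$. Since $|t_i-t_l|\ge M^{-C}$ for $i\neq l$,
$$\Big|\prod_{i\ge2}(\partial_\gamma+t_i)f\Big|=|c_1|e^{-\gamma t_1}\prod_{i\ge2}|t_i-t_1|\ge M^{-C}.$$
Thus $\max_{l<j}|f^{(l)}|\ge M^{-C}$ at every point, while the derivatives up to order $j$ are at most $M^C$. So $[0,2]$ splits into at most $M^C$ intervals, on each of which one derivative $f^{(l)}$, $l<j$, stays larger than $M^{-C}$ in modulus. Recall that if $l\geq1$ and $|f^{(l)}|\ge\eta$ on an interval, then $\{|f|\le\eta'\}$ has measure $O((\eta'/\eta)^{1/l})$ in that interval. Hence, for large $\tau$, the set $\{|f|<M^{-\tau}\}$ has measure at most $M^{C-\tau/r}$. For each integer $M$ there are at most $M^C$ functions $f$. We fix $\tau$ large and apply the Borel--Cantelli lemma. For almost every $\gamma$ we get $|f(\gamma)|\ge M^{-\tau}$ for all large $M$ and all $f$ with data bounded by $M$. This gives $(H_r)$ after increasing $\tau$.

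\emph{The classical law.} By Lemma \ref{lemLiou} it suffices to show that $\Omega\ne0$ on the tuples in $(H_3)$. An unbalanced single entry has $k_1\ne0$, so $\omega(k)\ne0$. Pairs with zero sum are balanced. It remains to show that a triad with zero sum and $\Omega=0$ is balanced.

On $\mathbb Z\times\lambda\mathbb Z$, let $k=(a,\lambda b)$ with $a\ne0$. Then $\omega(k)=\operatorname{sgn}(a)(1+\lambda^2b^2/a^2)^{-1/2}$, and different values of $|b/a|$ give different square classes in $\mathbb Q(\lambda)$. So the signs of $a$ must cancel within each class. Either all three first components vanish, or exactly one does and the other two entries have the same $|b/a|$. In the latter case these two entries have opposite first components, and hence equal length. In both cases the triad is balanced.

On the tilted square lattice, $k=(a+\lambda b,b-\lambda a)$ and
$\omega(k)=(1+\lambda^2)^{-1/2}(a+\lambda b)(a^2+b^2)^{-1/2}$. A triad with a zero entry is balanced. Otherwise, as $\lambda$ is transcendental, $\Omega=0$ forces the three unit vectors $(a,b)/\sqrt{a^2+b^2}$ to add up to zero. The three vectors $(a,b)$ would then be the sides of an equilateral triangle, which is impossible in $\mathbb Z^2$.
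\end{proof}

\section{Modified energies of arbitrary order}\label{secEn}

In this section we assume $(H_r)$ and fix a parameter $K\ge2$. A weight $w:\Gamma\to[-1,1]$ is \emph{admissible} if it is radial and constant on $\{|k|>K\}$. The objects below may depend on $K$ and $w$, but \emph{the constants do not}. We let $Q_w(v)\triangleq\frac12\sum w(k)|v_k|^2$.

A \emph{form} of degree $j\ge2$ is a polynomial
$$G(v)=\sum_{k^1+\dots+k^j=0}G(k^1,\dots,k^j)\,v_{k^1}\cdots v_{k^j}$$
on smooth real functions, with a symmetric kernel of polynomial growth satisfying $G(-\kk)=\overline{G(\kk)}$. For a vector field $X$ we write $XG(v)\triangleq dG(v)[X(v)]$. Let $\mathcal L_0$ be the field $\partial_1m(D)\theta$, let $\mathcal L_1$ be the field \eqref{eqNL}, and let $\mathcal L\triangleq\mathcal L_0+\mathcal L_1$. Thus $\mathcal L$ is the time derivative along \eqref{eq1} with $A=1$, $\nu=0$, and $\mathcal L_0$ multiplies kernels by $i\Omega$. Our goal is the following statement.

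\begin{proposition}\label{propEn}
For every admissible $w$ there are forms $F_2=Q_w,F_3,\dots,F_r$ and $R_3,\dots,R_{r+1}$, of the indicated degrees, such that
\begin{equation}\label{eqId}
\mathcal L(F_2+\dots+F_r)=R_3+\dots+R_{r+1},
\end{equation}
and the following properties hold.
\begin{enumerate}
\item There is $L\geq 1$, independent of $K$ and $w$, such that for $j\ge3$ the kernels of $F_j$ and $R_j$ are bounded by $(K\langle k^3\rangle)^L$ when $|k^1|\ge|k^2|\ge\dots\ge|k^j|$.
\item For $j\le r$, $R_j(\kk)=0$ unless at least three entries of $\kk$ exceed $2^{-r}K$ in modulus.
\item The kernels are linear in $w$, and their values at $\kk$ involve only the values of $w$ on $\{|k|\le|\kk|\}$.
\end{enumerate}
\end{proposition}

The essential point in (1) is that nothing is lost on the two largest frequencies, whatever the value of $r$.

\subsection{A class of multilinear forms}
Let $f$ be a function of $p\in\Gamma$ which also depends on a tuple $\kk$ of parameters, and put $\Lambda\triangleq K+|\kk|$. Let $\Delta^\beta$, $\beta\in\mathbb N^2$, be the iterated finite differences in $p$ along a fixed basis of $\Gamma$. We write $f\in S^d$ if for each $\beta$ there is $C_\beta$ such that
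$$|\Delta^\beta f(p)|\le\Lambda^{C_\beta}\langle p\rangle^{d-|\beta|}\qquad\text{for all }p\text{ and }\kk .$$
The following rules are consequences of the discrete Leibniz formula, telescoping sums and Peetre's inequality.
\begin{enumerate}
\item[(S1)] $S^d\cdot S^{d'}\subset S^{d+d'}$. If $f\in S^d$ and $|a|\lesssim\Lambda$, then $f(-\,\cdot)\in S^d$ and $f(\cdot+a)-f\in S^{d-1}$.
\item[(S2)] A function bounded by $\Lambda^C$ and vanishing for $|p|>\Lambda^C$ lies in every $S^d$.
\item[(S3)] If $f\in S^0$ and $|f|\ge\Lambda^{-C}$, then $1/f\in S^0$.
\end{enumerate}
In particular $m$ and all admissible weights lie in $S^0$.

A symmetric kernel $G$ of degree $j$ belongs to $\mathcal S_j$ if
$$p\mapsto G(p,-p-h,\kk)\ \text{ is in }S^0,\qquad\text{where }\kk\in\Gamma^{j-2}\text{ and }h\text{ is the sum of its entries}.$$
Products of such kernels stay in $\mathcal S_j$. We have $Q_m,Q_w\in\mathcal S_2$, and $\Omega,\Omega_w\in\mathcal S_j$ by (S1). Taking $\beta=0$, we see that the kernels in $\mathcal S_j$ satisfy the bound in Proposition \ref{propEn}(1).

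Consider now a real vector field of degree $l\ge2$ with a symmetric kernel,
$$X(v)_k=\sum_{k^1+\dots+k^l=k}X(k^1,\dots,k^l)\,v_{k^1}\cdots v_{k^l}.$$
We say that $X$ is of \emph{transport type} if, as functions of $p$,
\begin{enumerate}
\item[(T1)] $X(p,\kk)\in S^1$ and $X(p,\kk)+X(-p,\kk)\in S^0$, with parameters $\kk\in\Gamma^{l-1}$;
\item[(T2)] $X(p,a-p,\kk)\in S^0$, with parameters $(a,\kk)\in\Gamma^{l-1}$.
\end{enumerate}
We shall use three examples. The first is $\mathcal L_1$. Its kernel is odd in each variable, and at $(p,a-p)$ it equals $-\frac12(p\times a)(m(p)-m(p-a))\in S^1\cdot S^{-1}$. The second is the Burgers field
$$\mathcal B(v)\triangleq-v\,\partial_2v,$$
with kernel $-\frac i2(k^1_2+k^2_2)$. The third is $X_G\triangleq\partial_1\nabla G$ for a form $G\in\mathcal S_{l+1}$, where $\nabla G$ is the $L^2$ gradient. Its kernel is $i(l+1)k_1G(-k,k^1,\dots,k^l)$ with $k=\sum k^i$, so (T2) and the first half of (T1) are clear. If $h$ is the sum of the entries of $\kk$, the symmetry of $G$ gives
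$$X_G(p,\kk)+X_G(-p-h,\kk)=i(l+1)h_1\,G(p,-p-h,\kk)\in S^0 .$$
Together with (S1), this is the second half of (T1).

We call a form of degree $j$ \emph{negligible} if its kernel vanishes unless three entries exceed $2^{-j}K$ in modulus.

\begin{lemma}\label{lemClos}
If $G\in\mathcal S_j$ and $X$ is of transport type and of degree $l$, then $XG\in\mathcal S_{j+l-1}$. If $G$ is negligible, so is $XG$.
\end{lemma}

\begin{proof}
Up to a constant factor, the kernel of $XG$ is
\begin{equation}\label{eqKer}
\sum_{|I|=l}G\big(k_I,(k^i)_{i\notin I}\big)\,X\big((k^i)_{i\in I}\big),\qquad k_I\triangleq\sum_{i\in I}k^i,
\end{equation}
where $I\subset\{1,\dots,j+l-1\}$. Take $k^1=p$ and $k^2=-p-h$, and regard the other entries as parameters.

If $I$ contains neither $1$ nor $2$, the first factor is in $S^0$, and the second is independent of $p$ and at most $\Lambda^C$. If $I$ contains both, the first factor is independent of $p$ and at most $\Lambda^C$, and the second is in $S^0$ by (T2).

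The remaining sets come in pairs $\{1\}\cup I'$, $\{2\}\cup I'$. Put $a=k_{I'}$ and
$$f(p)\triangleq G\big(p,-p-h+a,(k^i)_{i\ge3,\,i\notin I'}\big)\in S^0,\qquad x(p)\triangleq X\big(p,(k^i)_{i\in I'}\big)\in S^1 .$$
The pair contributes
$$f(p+a)x(p)+f(p)x(-p-h)=\big(f(p+a)-f(p)\big)x(p)+f(p)\big(x(p)+x(-p-h)\big),$$
which is in $S^0$ by (S1) and (T1).

Finally, if $|k_I|>2^{-j}K$, then $|k^i|>2^{-j}K/l\ge2^{-(j+l-1)}K$ for some $i\in I$. This gives the second assertion.
\end{proof}

Let $\mathcal S$ be the space of formal series $\sum_{j\ge2}G_j$ of forms $G_j\in\mathcal S_j$. A field $X$ of transport type raises the degree, so $e^{X}=\sum X^l/l!$ is an invertible map of $\mathcal S$. We use the Poisson bracket
$$\{G,G'\}\triangleq\langle\nabla G,\partial_1\nabla G'\rangle=X_{G'}G .$$
It has constant coefficients and thus satisfies the Jacobi identity. Hence $e^{X_\chi}$ preserves the bracket for $\chi\in\mathcal S_j$, $j\ge3$. Note also that
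\begin{equation}\label{eqQ}
\{G,Q_w\}=i\Omega_wG,\qquad\{G,Q_m\}=i\Omega G,
\end{equation}
where the products are products of kernels.

\subsection{The Hamiltonian structure}
Define $\mathcal H\triangleq e^{-\mathcal B}Q_m\in\mathcal S$. Its quadratic part is $Q_m$.

\begin{lemma}\label{lemHam}
For every $G\in\mathcal S$ we have $\mathcal L\,e^{\mathcal B}G=e^{\mathcal B}\{G,\mathcal H\}$.
\end{lemma}

\begin{proof}
For smooth $\theta$ that is small in $C^1$, let $\mathfrak b_\tau(\theta)$, $|\tau|\le1$, be the solution $v$ of $v(x)=\theta(x_1,x_2-\tau v(x))$. This is the flow of $\mathcal B$, and by the implicit function theorem it depends smoothly on $(\tau,\theta)$. Put $v=\mathfrak b_1(\theta)$ and $\Psi(x)=(x_1,x_2-v(x))$. Geometrically, $\Psi$ maps horizontal lines to the level lines of $x_2+\theta$.

Differentiating $v=\theta\circ\Psi$, we find that the Jacobian of $\Psi$ is $J=(1+\partial_2\theta)^{-1}\circ\Psi$, and that
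$$\partial_1v=J\,(\partial_1\theta)\circ\Psi,\qquad\delta v=J\,(\delta\theta)\circ\Psi$$
for every variation $\delta\theta$. Let $\phi=m(D)\theta$ and $\widetilde{\mathcal H}=Q_m\circ\mathfrak b_{-1}$. Changing variables gives $\langle\phi,\delta\theta\rangle=\langle\phi\circ\Psi,\delta v\rangle$, so $\nabla\widetilde{\mathcal H}(v)=\phi\circ\Psi$. For the variation $\delta\theta=\mathcal L(\theta)=(1+\partial_2\theta)\partial_1\phi-\partial_1\theta\,\partial_2\phi$ we obtain
\begin{equation*}
\delta v=(\partial_1\phi)\circ\Psi-\partial_1v\,(\partial_2\phi)\circ\Psi=\partial_1(\phi\circ\Psi)=\partial_1\nabla\widetilde{\mathcal H}(v).
\end{equation*}
Therefore, for every form $G$,
\begin{equation}\label{eqConj}
\mathcal L(G\circ\mathfrak b_1)=-(X_G\widetilde{\mathcal H})\circ\mathfrak b_1 .
\end{equation}
We now compare the Taylor series of the two sides at $\theta=0$. We have $\mathfrak b_{\pm1}(\sigma\theta)=\sigma\mathfrak b_{\pm\sigma}(\theta)$ and $\partial_\tau^l(G\circ\mathfrak b_\tau)=(\mathcal B^lG)\circ\mathfrak b_\tau$. Hence composition with $\mathfrak b_{\pm1}$ acts on Taylor series as $e^{\pm\mathcal B}$. In particular the Taylor series of $\widetilde{\mathcal H}$ is $\mathcal H$, and \eqref{eqConj} gives the lemma for a single form. The general case follows degree by degree.
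\end{proof}

\subsection{The normal form}
We divide the tuples with zero sum into three types. A tuple is \emph{rough} if at least three of its entries exceed $K$ in modulus. Otherwise we consider the subtuple of the entries with $|k^i|\le K$. The tuple is \emph{inert} if this subtuple is balanced, and \emph{active} if it is not. Let $\mathbf 1_{\rm act}$ be the indicator function of the active tuples.

\begin{lemma}\label{lemAct}
Let $3\le j\le r$. Then $\mathbf 1_{\rm act}$ and $\mathbf 1_{\rm act}/\Omega$ belong to $\mathcal S_j$. Moreover $\Omega_w=0$ on inert tuples for every admissible $w$.
\end{lemma}

\begin{proof}
In an inert tuple the entries with $|k^i|\le K$ contribute zero both to $\Omega_w$ and to $\sum k_1^i$. So the first components of the other entries add up to zero. Since $w$ takes a single value on these entries, $\Omega_w=0$.

Next we claim that $|\Omega|\ge K^{-C}$ on active tuples. Let $p$ be an entry of largest modulus, and let $C_0$ be a large constant. An active tuple is unbalanced, so the claim follows from $(H_r)$ when $|p|\le K^{C_0}$. If $|p|>K^{C_0}$, a second entry exceeds $K$. The tuple is then $(p,-p-h,\kk)$, where $\kk$ is unbalanced and consists of $j-2\le r-2$ entries of modulus at most $K$. By $(H_r)$, and since $\omega$ is odd,
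$$|\Omega(p,-p-h,\kk)|\ge|\Omega(\kk)|-|\omega(p)-\omega(p+h)|\ge(2+rK)^{-\tau}-CK|p|^{-\gamma}.$$
This proves the claim if $C_0$ is large enough.

Finally fix any $\kk\in\Gamma^{j-2}$. For $|p|>2\Lambda$ both $p$ and $-p-h$ exceed $K$, so the type of $(p,-p-h,\kk)$ does not depend on $p$. By (S2), $\mathbf 1_{\rm act}\in\mathcal S_j$. The kernel $\mathbf 1_{\rm act}\Omega+1-\mathbf 1_{\rm act}$ is in $\mathcal S_j$ and has modulus at least $K^{-C}$. Applying (S3) and multiplying by $\mathbf 1_{\rm act}$, we get $\mathbf 1_{\rm act}/\Omega\in\mathcal S_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propEn}]
Put $\mathcal H^{(2)}=\mathcal H$. For $j=3,\dots,r$, let $G_j$ be the part of degree $j$ of $\mathcal H^{(j-1)}$, and define
$$\chi_j\triangleq\frac{\mathbf 1_{\rm act}}{i\Omega}\,G_j\in\mathcal S_j,\qquad\mathcal H^{(j)}\triangleq e^{X_{\chi_j}}\mathcal H^{(j-1)}\in\mathcal S .$$
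This step does not change the terms of degree less than $j$. By \eqref{eqQ}, it replaces $G_j$ by
$Z_j\triangleq G_j+\{Q_m,\chi_j\}=(1-\mathbf 1_{\rm act})G_j$. With $\mathcal T\triangleq e^{X_{\chi_r}}\cdots e^{X_{\chi_3}}$ we therefore have
$$\mathcal T\mathcal H=Q_m+Z_3+\dots+Z_r+O(r+1),$$
where $O(r+1)$ denotes a series of forms of degree at least $r+1$. Note that $\mathcal T$ does not depend on $w$. Define
$$F\triangleq e^{\mathcal B}\mathcal T^{-1}Q_w=Q_w+F_3+F_4+\cdots\in\mathcal S .$$
By Lemma \ref{lemHam}, the invariance of the bracket and \eqref{eqQ},
$$\mathcal LF=e^{\mathcal B}\{\mathcal T^{-1}Q_w,\mathcal H\}=e^{\mathcal B}\mathcal T^{-1}\{Q_w,\mathcal T\mathcal H\}
=e^{\mathcal B}\mathcal T^{-1}\Big(-i\sum_{j=3}^r\Omega_wZ_j\Big)+O(r+1).$$
By Lemma \ref{lemAct}, $\Omega_wZ_j$ is supported on rough tuples and so is negligible. By Lemma \ref{lemClos}, the homogeneous parts of $\mathcal LF$ of degree at most $r$ are negligible as well. These parts are
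$$R_j\triangleq\mathcal L_0F_j+\mathcal L_1F_{j-1}\in\mathcal S_j,\qquad3\le j\le r .$$
With $R_{r+1}\triangleq\mathcal L_1F_r\in\mathcal S_{r+1}$ we obtain \eqref{eqId}, (1) and (2). Property (3) holds for $Q_w$. It is preserved by $\mathcal L_0$, and also by the operation \eqref{eqKer}, because merging entries of $\kk$ does not increase $|\kk|$.
\end{proof}

\section{Proof of Theorem \ref{thmMain}}\label{secMain}

Replacing $\theta(t)$ by $A^{-1}\theta(t/A)$ turns \eqref{eq1} into
\begin{equation}\label{eqRes}
\partial_t\theta+u\cdot\nabla\theta+\mu|D|^\alpha\theta+u_2=0,\qquad\mu\triangleq\nu/A,
\end{equation}
with a small datum. We prove the following statement, valid for any lattice.

\begin{proposition}\label{propMain}
Assume $(H_r)$, and let $\delta\in]0,1[$ and $n\in\mathbb N$. There are $s$ and $\eps_0>0$ with the following property. Let $\eps\triangleq\|\theta_0\|_{H^s}\in]0,\eps_0]$, $T\triangleq\eps^{-(r-1)+\delta}$ and $\mu\ge0$. Put $\mathcal J=\mathbb R^+$ if $\mu\ge1/T$, and $\mathcal J=[0,T]$ otherwise. Then the solution of \eqref{eqRes} exists on $\mathcal J$ and satisfies $\|\theta(t)\|_{H^n}\le2\eps$ there. If $\mu=0$, then also
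\begin{equation}\label{eqFro}
\sum_\rho|E_\rho(t)-E_\rho(0)|\le\eps^{2+\delta/2},\qquad t\in[0,T].
\end{equation}
\end{proposition}

\subsection{A polynomial bound for one more derivative}
This step uses no information on resonances.

\begin{lemma}\label{lemPoly}
For every integer $n\ge12$ there are $c_0\in]0,1[$ and $C_1$ with the following property. Let $T\ge2$, and let $\theta$ be an $H^{n+5}$ solution of \eqref{eqRes} on $[0,T_1]$ with
$$\|\theta(0)\|_{H^{n+1}}\le1,\qquad\sup_{[0,T_1]}\|\theta\|_{H^n}\le c_0 .$$
If either $\mu\ge T^{-2}$ or $T_1\le T$, then $\|\theta\|_{H^{n+1}}\le T^{C_1}$ on $[0,T_1]$.
\end{lemma}

\begin{proof}
Put $\sigma=n+1$. If $\mu\ge T^{-2}$, then $\mu|k|^\alpha\ge1$ for $|k|\ge R\triangleq T^{2/\alpha}$, and \eqref{eqEn1} gives
$$\frac12\frac{d}{dt}\|\theta\|_{H^\sigma}^2+\|\theta\|_{H^\sigma}^2\le Cc_0\|\theta\|_{H^\sigma}^2+\langle R\rangle^2c_0^2 .$$
The claim follows for small $c_0$. From now on $\mu\le T^{-2}$ and $T_1\le T$.

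\emph{Step 1: the flow map.} Let $D_t=\partial_t+u\cdot\nabla$ and $q=x_2+\theta$. Then $D_tq=-\mu|D|^\alpha\theta$ and $\frac12\le|\nabla q|\le2$, and $u$ is bounded in $C^5$. We use the orthogonal frame $V_1=(-\partial_2q,\partial_1q)$, $V_2=\nabla q/|\nabla q|^2$. As $\operatorname{div}u=0$,
$$D_t\partial_iq=-\partial_iu\cdot\nabla q+O(\mu),\qquad D_tV_1=V_1\cdot\nabla u+O(\mu),\qquad D_tV_2=O(1).$$
Let $Y=y_1V_1+y_2V_2$ solve $D_tY=Y\cdot\nabla u$ along a trajectory. Since $y_2=Y\cdot\nabla q$, these relations give
$$|D_ty_2|\lesssim\mu(|y_1|+|y_2|),\qquad|D_ty_1|\lesssim|y_2|+\mu|y_1| .$$
So $z=|y_1|+T|y_2|$ satisfies $|D_tz|\lesssim z/T$. Hence $|Y(t)|\lesssim T|Y(t')|$ for all $t,t'\in[0,T_1]$.

Let $\Phi_t$ be the flow of $u$. The first derivatives of $\Phi_t$ solve the linear equation just considered. The derivatives of order $2,\dots,5$ solve it with a source which is a polynomial, with bounded coefficients, in derivatives of lower order. By Duhamel's formula and induction, $\|\nabla\Phi_t\|_{C^4}\le T^C$. The same is true of $\Phi_t^{-1}$, since $\det\nabla\Phi_t=1$. Thus the fields $Y_a\triangleq(\partial_a\Phi_t)\circ\Phi_t^{-1}$, $a=1,2$, satisfy
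\begin{equation}\label{eqY}
D_tY_a=Y_a\cdot\nabla u,\qquad\det(Y_1,Y_2)=1,\qquad\|Y_a\|_{C^4}\le T^C .
\end{equation}

\emph{Step 2: the energy estimate.} For $I,\ii\in\{1,2\}^\sigma$ put
$$Y_I^\ii\triangleq Y_{I_1}^{i_1}\cdots Y_{I_\sigma}^{i_\sigma},\qquad f_I\triangleq\sum_\ii Y_I^\ii\,\partial_{i_1}\cdots\partial_{i_\sigma}\theta=\sum_\ii Y_I^\ii\,\partial_\ii\theta ,$$
where $Y_a^i$ are the components of $Y_a$. By \eqref{eqY}, $\|\theta\|_{H^\sigma}\le T^C\sum_I\|f_I\|_{L^2}$. We apply $\partial_\ii$ to \eqref{eqRes}. The terms with exactly one derivative on $u$ in $\partial_\ii(u\cdot\nabla\theta)$ are cancelled by $D_tY_I^\ii$, and we are left with
$$D_tf_I=-\sum_\ii Y_I^\ii\Big(\nabla q\cdot\partial_\ii u+\mu|D|^\alpha\partial_\ii\theta+e_\ii\Big).$$
Here $e_\ii$ is a sum of products $\nabla^ju\,\nabla^{\sigma+1-j}\theta$ with $2\le j\le\sigma-1$. Let $\gamma_0\triangleq\min(\gamma,1-\alpha)$. In each product the factor with fewer derivatives is bounded in $L^\infty$ by $C\|\theta\|_{H^n}$, and the other is bounded in $L^2$ by $C\|\theta\|_{H^{\sigma-\gamma_0}}$. Write $u=\mathcal U\theta$ with $\mathcal U=(\partial_2,-\partial_1)m(D)$. We commute $Y_I^\ii$ with $\mathcal U$ and $|D|^\alpha$ by means of \eqref{eqComm}, and obtain
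$$D_tf_I+\nabla q\cdot\mathcal Uf_I+\mu|D|^\alpha f_I=\tilde e_I,\qquad\|\tilde e_I\|_{L^2}\le T^C\|\theta\|_{H^{\sigma-\gamma_0}} .$$
By \eqref{eqSkew}, and since multiplication by a $C^1$ function is bounded on $H^{-\gamma_0}$,
$$|\langle\nabla q\cdot\mathcal Uf_I,f_I\rangle|\lesssim\|f_I\|_{H^{-\gamma_0}}\|f_I\|_{L^2}\le T^C\|\theta\|_{H^{\sigma-\gamma_0}}\|f_I\|_{L^2}.$$
Interpolating with $\|\theta\|_{H^{\sigma-1}}\le1$, we arrive at
$\frac d{dt}\|f_I\|_{L^2}\le T^C\|\theta\|_{H^\sigma}^{1-\gamma_0}$. So $S\triangleq\sup_{[0,T_1]}\|\theta\|_{H^\sigma}$ satisfies $S\le T^C(1+S^{1-\gamma_0})$, which proves the lemma.
\end{proof}

\subsection{A priori estimates}
We prove Proposition \ref{propMain}. The order in which the parameters are chosen is important. Let $L$ be given by Proposition \ref{propEn}. Increasing $n$, we assume that $n\ge\max(L+2,12)$, and we let $C_1$ be given by Lemma \ref{lemPoly}. Next we fix $s\ge n+5$ so large that
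\begin{equation}\label{eqS}
\frac{\delta s}{4L(n+1)}\ge rC_1+r+1 .
\end{equation}
Finally $\eps_0$ is taken small in terms of all the preceding quantities. We set
$$K\triangleq\eps^{-\delta/(4L)},\qquad W(k)\triangleq\min(\langle k\rangle,\langle K\rangle)^{2s},$$
and denote by $\theta^\sharp$ the part of $\theta$ with frequencies $|k|>2^{-r}K$. Note that $\|\theta_0\|_W\le\eps$.

Suppose that on an interval $[0,T_1]\subset\mathcal J$ the solution exists and satisfies
\begin{equation}\label{eqBoot}
\|\theta\|_W\le2\eps,\qquad\|\theta\|_{H^n}\le3\eps .
\end{equation}

\emph{The high frequencies.} Lemma \ref{lemPoly} gives $\|\theta\|_{H^{n+1}}\le T^{C_1}\le\eps^{-rC_1}$. The first bound in \eqref{eqBoot} gives $\|\theta^\sharp\|_{L^2}\le C_sK^{-s}$. By interpolation and \eqref{eqS},
\begin{equation}\label{eqTail}
\|\theta^\sharp\|_{H^n}\le C_sK^{-s/(n+1)}\eps^{-rC_1}\le\eps^r,\qquad\text{and so}\qquad\|\theta\|_{H^n}\le\|\theta\|_W+\eps^r .
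\end{equation}

\emph{The weighted energy.} The weight $W$ is a multiple of an admissible one, so by linearity Proposition \ref{propEn} provides forms $F_j$, $R_j$ with $F_2=\frac12\|\theta\|_W^2$. Let $G$ be one of them, of degree $j\ge3$. We claim that
\begin{equation}\label{eqGk}
|G(\kk)|\le C_s(K\langle k^3\rangle)^L\sqrt{W(k^1)W(k^2)}\qquad\text{if }|k^1|\ge\dots\ge|k^j| .
\end{equation}
Indeed, let $W_*$ be the value of $W$ at radius $|\kk|$. The weight $\min(W,W_*)/W_*$ is admissible and equals $W/W_*$ on $\{|k|\le|\kk|\}$. Properties (1) and (3) then give $|G(\kk)|\le W_*(K\langle k^3\rangle)^L$. The entries add up to zero, so $|\kk|\le2r|k^2|$ and $W_*\le C_sW(k^2)$. This proves \eqref{eqGk}, with an exponent $L$ that does not depend on $s$.

We have $\sum\langle k\rangle^L|f_k|\lesssim\|f\|_{H^n}$ and $K^L=\eps^{-\delta/4}$. Thus \eqref{eqGk}, \eqref{eqBoot} and Young's inequality give
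\begin{equation}\label{eqG}
|G(\theta)|\le C_s\,\eps^{j-2-\delta/4}\|\theta\|_W^2 .
\end{equation}
If $G=R_j$ with $j\le r$, then by property (2) the factor with frequency $k^3$ can be taken to be $\theta^\sharp$. In view of \eqref{eqTail}, this gains a factor $\eps^{r-1}$ in \eqref{eqG}. Setting $\mathcal F\triangleq\sum_{j=2}^rF_j(\theta)$, we conclude that
\begin{equation}\label{eqF}
\big|\mathcal F-\tfrac12\|\theta\|_W^2\big|\le C_s\eps^{1-\delta/4}\|\theta\|_W^2,\qquad
\sum_{j=3}^{r+1}|R_j(\theta)|\le C_s\eps^{r-1-\delta/4}\|\theta\|_W^2 .
\end{equation}
These bounds also show that \eqref{eqId} extends by density to $H^s$ solutions.

The dissipation multiplies the kernel of $F_j$ by $-\mu\sum_i|k^i|^\alpha$, and $\sum_i|k^i|^\alpha\lesssim|k^1|^{\alpha/2}|k^2|^{\alpha/2}$. Its contribution to $\frac d{dt}\mathcal F$ is therefore at most
$$-\mu\big(1-C_s\eps^{1-\delta/4}\big)\big\||D|^{\alpha/2}\theta\big\|_W^2\le-c\mu\|\theta\|_W^2 ,$$
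where we used that $\theta$ has zero mean. Together with \eqref{eqId} and \eqref{eqF}, this yields
$$\frac d{dt}\mathcal F\le\big(C_s\eps^{r-1-\delta/4}-c\mu\big)\mathcal F=\big(C_s\eps^{3\delta/4}T^{-1}-c\mu\big)\mathcal F .$$
If $\mu\ge1/T$, then $\mathcal F$ is nonincreasing. Otherwise $T_1\le T$, and $\mathcal F$ grows at most by the factor $\exp(C_s\eps^{3\delta/4})$. In both cases \eqref{eqF} and \eqref{eqTail} give
\begin{equation}\label{eqImp}
\|\theta\|_W\le\tfrac32\eps,\qquad\|\theta\|_{H^n}\le2\eps\qquad\text{on }[0,T_1].
\end{equation}

\subsection{Existence and the energy spectrum}
The bounds \eqref{eqBoot} hold strictly at $t=0$, and \eqref{eqImp} improves them. By continuity and Proposition \ref{propLoc}, the solution exists on $\mathcal J$ and satisfies \eqref{eqImp} and \eqref{eqTail} there.

Let now $\mu=0$. For any admissible $w$ we integrate \eqref{eqId} in time and estimate the forms as above, using property (1) in place of \eqref{eqGk}. For $t\le T$ this gives
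$$|Q_w(\theta(t))-Q_w(\theta_0)|\lesssim K^L\big(\eps^3+T\eps^{r+1}\big)\lesssim\eps^{2+3\delta/4}.$$
For a given $t$ we take $w=\operatorname{sgn}(E_\rho(t)-E_\rho(0))$ on the circles of radius $\rho\le K$, and $w=0$ elsewhere. By \eqref{eqTail}, the remaining circles contribute at most $2\eps^{2r}$ to \eqref{eqFro}. This completes the proof of Proposition \ref{propMain}.

We return to the original variables, in which $\eps=\|\theta_0\|_{H^s}/A$; we may assume $\theta_0\ne0$. Suppose that $(H_r)$ holds and $N<r-2$, and choose $\delta\in]0,1[$ with $N<r-2-\delta$. For large $A$ we have $\eps\le\eps_0$, and the time $T$ corresponds to
$$T/A=A^{r-2-\delta}\,\|\theta_0\|_{H^s}^{-(r-1-\delta)}\ge A^N .$$
In particular $\nu\ge A^{-N}$ implies $\mu\ge1/T$. So Proposition \ref{propMain} gives the conclusions (1) and (2) of Theorem \ref{thmMain}, and it bounds the sum in (3) by $\|\theta_0\|_{H^s}^2\eps^{\delta/2}$. By Proposition \ref{propDiv} we may take $r$ arbitrarily large, and Theorem \ref{thmMain} follows. \qed

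\section{Proof of Theorem \ref{thmSQG}}\label{secSQG}

Here $(H_3)$ holds by Proposition \ref{propDiv}, so the argument just given proves the first part for every $N<1$. For the second part, let $s$ correspond to $N=\frac12$ and $n=3$. We show that the dissipation brings the solution into a ball of $H^s$ that does not depend on $A$. In this section constants may depend on $\nu$, $s$ and $\theta_0$, but not on $A$.

\subsection{Uniform local estimates}
Choose a nondecreasing $C^1$ function $h\ge1$ with $h(\rho)\to\infty$ and $\rho h'\le h$, growing so slowly that $\|\theta_0\|_{g_0}<\infty$ for $g_0\triangleq\langle k\rangle^{2(2-\alpha)}h(|k|)$. Consider first the smooth solution issued from a Fourier truncation of $\theta_0$, and put $I(t)\triangleq\int_0^t\|\theta\|_{H^{2-\alpha/2}}^2\,d\tau$. For each weight $g$ as in Lemma \ref{lemEn}, \eqref{eqEn2} gives
\begin{equation}\label{eqLoc}
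\frac d{dt}\|\theta\|_g^2+\nu\big\||D|^{\alpha/2}\theta\big\|_g^2\le C\,I'(t)\,\|\theta\|_g^2 .
\end{equation}
As long as $I\le1$, Gronwall's inequality bounds $\|\theta\|_{g_0}$ and $\int_0^t\||D|^{\alpha/2}\theta\|_{g_0}^2\,d\tau$ by a constant. It also keeps $\|\theta\|_{H^3}$ finite, so the solution continues. Splitting the frequencies at $R$, we find
$$I(t)\le\frac C{h(R)}+t\,\langle R\rangle^4\|\theta_0\|_{L^2}^2 .$$
We choose $R$ large and then $t_0>0$ small. By continuity, $I\le\frac12$ on $[0,t_0]$, uniformly in $A$ and in the truncation.

Now we apply \eqref{eqLoc} with $g=\langle k\rangle^{2\sigma}$. A bound in $H^\sigma$ at a time $t_1<t_0$ gives a bound in $L^\infty([t_1,t_0];H^\sigma)\cap L^2([t_1,t_0];H^{\sigma+\alpha/2})$. Hence it gives a bound in $H^{\sigma+\alpha/2}$ at some time in $[t_1,(t_1+t_0)/2]$. After finitely many steps we reach
\begin{equation}\label{eqSm}
\|\theta(t_0)\|_{H^s}\le C .
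\end{equation}

\subsection{Uniqueness}
As in \cite[Section 5.2]{CMX}, we estimate the difference $\vartheta=\theta^1-\theta^2$ of two solutions in $L^2$. By H\"older's inequality and the Sobolev embeddings,
$$\frac12\frac d{dt}\|\vartheta\|_{L^2}^2+\nu\big\||D|^{\alpha/2}\vartheta\big\|_{L^2}^2
\le\|\vartheta\|_{L^2}\|\nabla\theta^2\|_{L^{4/\alpha}}\|\vartheta\|_{L^{4/(2-\alpha)}}
\lesssim\|\vartheta\|_{L^2}\|\theta^2\|_{H^{2-\alpha/2}}\|\vartheta\|_{H^{\alpha/2}} .$$
Gronwall's inequality gives uniqueness in the stated class.

\subsection{Global existence}
The last estimate also shows that the solutions with truncated data form a Cauchy sequence in $\mathcal C([0,t_0];L^2)$. They are bounded for $\|\cdot\|_{g_0}$ and $h\to\infty$, so they converge in $\mathcal C([0,t_0];H^{2-\alpha})$. The limit solves \eqref{eq1}, lies in $L^2([0,t_0];H^{2-\alpha/2})$ and satisfies \eqref{eqSm}. For large $A$ we have $\nu\ge A^{-1/2}$, and the first part of the theorem, applied from time $t_0$, continues it to a global solution that is bounded in $H^3$ for $t\geq t_0$. Its $L^2$ norm decays exponentially by the energy identity and Poincar\'e's inequality. Interpolation then gives $\theta\in L^2(\mathbb R^+;H^{2-\alpha/2})$. \qed

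\section{Appendix}

We prove the commutator estimates used above.

\begin{lemma}
Let $\gamma_0=\min(\gamma,1-\alpha)$, and let $P(D)$ be $|D|^\alpha$ or $\partial_im(D)$. Then
\begin{equation}\label{eqComm}
\|[g,P(D)]f\|_{L^2}\lesssim\|g\|_{H^4}\|f\|_{H^{-\gamma_0}} .
\end{equation}
Moreover, for real $f$ and $g$,
\begin{equation}\label{eqSkew}
|\langle g\,\partial_im(D)f,f\rangle|\lesssim\|g\|_{H^4}\|f\|_{H^{-\gamma_0}}\|f\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $a,b\in\Gamma$ we have $|P(a+b)-P(b)|\lesssim\langle a\rangle^2\langle b\rangle^{-\gamma_0}$. For $|a|\le|b|/2$ this is the mean value theorem. For $|a|>|b|/2$ both terms are $O(\langle a\rangle)$, and $\langle a\rangle\lesssim\langle a\rangle^2\langle b\rangle^{-1}$. Since $\sum\langle a\rangle^2|g_a|\lesssim\|g\|_{H^4}$, Young's inequality gives \eqref{eqComm}. The operator $\partial_im(D)$ is real and skew-adjoint, so $2\langle g\,\partial_im(D)f,f\rangle=\langle[g,\partial_im(D)]f,f\rangle$, and \eqref{eqSkew} follows.
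\end{proof}

\begin{thebibliography}{99}

\bibitem{BMN96} A. Babin, A. Mahalov and B. Nicolaenko, Global splitting, integrability and regularity of 3D Euler and Navier--Stokes equations for uniformly rotating fluids. Eur. J. Mech. B Fluids, \textbf{15} (1996), 291--300.

\bibitem{BMN99} A. Babin, A. Mahalov and B. Nicolaenko, Global regularity of 3D rotating Navier--Stokes equations for resonant domains. Indiana Univ. Math. J., \textbf{48} (1999), 1133--1176.

\bibitem{BBGI} D. Bambusi, J. Bernier, B. Gr\'ebert and R. Imekraz, Almost global existence for Hamiltonian PDEs on compact manifolds. arXiv:2502.17969.

\bibitem{BFM} D. Bambusi, R. Feola and R. Montalto, Almost global existence for some Hamiltonian PDEs with small Cauchy data on general tori. Comm. Math. Phys., \textbf{405} (2024); arXiv:2208.00413.

\bibitem{BG} D. Bambusi and B. Gr\'ebert, Birkhoff normal form for partial differential equations with tame modulus. Duke Math. J., \textbf{135} (2006), 507--567.

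\bibitem{BFG} J. Bernier, E. Faou and B. Gr\'ebert, Long time behavior of the solutions of NLW on the $d$-dimensional torus. Forum Math. Sigma, \textbf{8} (2020), e12.

\bibitem{BD} M. Berti and J.-M. Delort, \textit{Almost global solutions of capillary-gravity water waves equations on the circle}. Springer, (2018).

\bibitem{Bug} Y. Bugeaud, \textit{Approximation by algebraic numbers}. Cambridge University Press, (2004).

\bibitem{CV} L. Caffarelli and A. Vasseur, Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation. Ann. of Math., \textbf{171} (2010), 1903--1930.

\bibitem{CMX} M. Cannone, C. Miao and L. Xue, Global regularity for the supercritical dissipative quasi-geostrophic equation with large dispersive forcing. Proc. Lond. Math. Soc., \textbf{106} (2013), 650--674; arXiv:1108.5554.

\bibitem{CCZ} \'A. Castro, D. C\'ordoba and F. Zheng, The lifespan of classical solutions for the inviscid surface quasi-geostrophic equation. arXiv:2007.04692.

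\bibitem{CCCGW} D. Chae, P. Constantin, D. C\'ordoba, F. Gancedo and J. Wu, Generalized surface quasi-geostrophic equations with singular velocities. Comm. Pure Appl. Math., \textbf{65} (2012), 1037--1066.

\bibitem{Che} J.-Y. Chemin, \textit{Perfect incompressible fluids}. Clarendon Press, Oxford, (1998).

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, \textit{Mathematical geophysics}. Clarendon Press, Oxford, (2006).

\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, A new Bernstein's inequality and the 2D dissipative quasi-geostrophic equation. Comm. Math. Phys., \textbf{271} (2007), 821--838.

\bibitem{Del} J.-M. Delort, \textit{A quasi-linear Birkhoff normal forms method. Application to the quasi-linear Klein--Gordon equation on $\mathbb S^1$}. Ast\'erisque \textbf{341}, (2012).

\bibitem{EW} T. Elgindi and K. Widmayer, Sharp decay estimates for an anisotropic linear semigroup and applications to the surface quasi-geostrophic and inviscid Boussinesq systems. SIAM J. Math. Anal., \textbf{47} (2015), 4672--4684.

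\bibitem{FFM} R. Feola, L. Franzoi and R. Montalto, Long time dynamics close to large amplitude quasi-periodic traveling waves in two dimensional forced rotating fluids. arXiv:2604.09302.

\bibitem{FGI} R. Feola, B. Gr\'ebert and F. Iandoli, Long time solutions for quasi-linear Hamiltonian perturbations of Schr\"odinger and Klein--Gordon equations on tori. arXiv:2009.07553.

\bibitem{Fuj} M. Fujii, Global solutions to the dissipative quasi-geostrophic equation with dispersive forcing. arXiv:1908.11524.

\bibitem{Gal} I. Gallagher, Applications of Schochet's methods to parabolic equations. J. Math. Pures Appl., \textbf{77} (1998), 989--1054.

\bibitem{GZ} J. Geng and G. Zhou, Quasi-periodic traveling waves for the quasi-geostrophic equation on the $\beta$-plane. arXiv:2612.16460.

\bibitem{HPGS} I. Held, R. Pierrehumbert, S. Garner and K. Swanson, Surface quasi-geostrophic dynamics. J. Fluid Mech., \textbf{282} (1995), 1--20.

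\bibitem{Ju} N. Ju, Existence and uniqueness of the solution to the dissipative 2D quasi-geostrophic equations in the Sobolev space. Comm. Math. Phys., \textbf{251} (2004), 365--376.

\bibitem{JK} C. Jurja and H. Ko, The effect of linear stratification on the stability of a rest state in the 2D inviscid Boussinesq system. arXiv:2508.04514.

\bibitem{JW} C. Jurja and K. Widmayer, Long-time stability of a stably stratified rest state in the inviscid 2D Boussinesq equation. arXiv:2408.15154.

\bibitem{KN} A. Kiselev and F. Nazarov, Global regularity for the critical dispersive dissipative surface quasi-geostrophic equation. Nonlinearity, \textbf{23} (2010), 549--554.

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation. Invent. Math., \textbf{167} (2007), 445--453.

\bibitem{Mah} K. Mahler, Zur Approximation der Exponentialfunktion und des Logarithmus I, II. J. Reine Angew. Math., \textbf{166} (1932), 118--150.

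\bibitem{SS} J. Sukhatme and L. M. Smith, Local and nonlocal dispersive turbulence. Phys. Fluids, \textbf{21} (2009), 056603.

\bibitem{WC} R. Wan and J. Chen, Global well-posedness of smooth solution to the supercritical SQG equation with large dispersive forcing and small viscosity. Nonlinear Anal., \textbf{164} (2017), 54--66.

\bibitem{ZP} V. E. Zakharov and L. I. Piterbarg, Canonical variables for Rossby waves and drift waves in a plasma. Dokl. Akad. Nauk SSSR, \textbf{295} (1987), 86--90.

\end{thebibliography}
\end{document}
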